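\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PW}{\mathcal{P}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\anTor}{T^{(2)}_{\mathrm{an}}}
\newcommand{\topTor}{T^{(2)}_{\mathrm{top}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{$L^2$-torsion and the stretching of hyperbolic cusps}
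\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a complete hyperbolic manifold of odd dimension and finite
volume. L\"uck and Schick proved that the $L^2$-analytic torsions of the
compact truncations of $M$ converge to that of $M$, and deduced that the
$L^2$-topological torsion is proportional to the volume. We give a short
proof of both results. The small spectrum of a truncation is estimated by
stretching it to a deeper one, whose boundary is small enough to be cut
off. The rest is an exact scaling identity. No uniform elliptic estimates,
Mayer--Vietoris sequences or anomaly formulas are needed.\\[2mm]
AMS-classification number: 58J52
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}\label{sec:intro}

This paper gives a new proof of the theorem of L\"uck and Schick \cite{LS}
on the $L^2$-torsion of hyperbolic manifolds with cusps.

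\begin{notation}\label{not:ends}
Throughout, $M=\Gamma\backslash\HH^m$ is a complete connected hyperbolic
manifold of finite volume and odd dimension $m\ge3$, and $n=m-1$. It is the
union of a compact manifold $M_0$ and the cusps $[0,\infty)\times Y$, which
carry the metric
\[ du^2+e^{-2u}dy^2 . \]
Here $(Y,dy^2)$ is a closed flat manifold, not necessarily connected
\cite[Chapter D]{BP}. We extend $u$ by zero over $M_0$ and put
$M_R=\{u\le R\}$. This is a deformation retract of $M$, so its universal
covering is its preimage in $\HH^m$.
\end{notation}

The $L^2$-analytic torsion $\anTor$ is recalled in Section
\ref{sec:review}. On $M_R$ it is taken with absolute boundary conditions.
The main result of \cite{LS}, and of this paper, is

\begin{theorem}\label{thm:main}
The manifolds $M_R$ are $L^2$-acyclic and of determinant class, and
\[ \lim_{R\to\infty}\anTor(M_R)=\anTor(M). \]
\end{theorem}

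Our argument allows the metric to be modified near $\partial M_R$. Together
with the comparison theorem of Burghelea, Friedlander and Kappeler
\cite{BFK} for compact manifolds, it therefore also gives

\begin{theorem}\label{thm:top}
If $\overline M$ is a compact manifold with interior $M$, then
\[ \topTor(\overline M)=\anTor(M)=C_m\cdot\vol(M), \]
where $C_m$ depends only on $m$.
\end{theorem}

The constant is the one found for closed manifolds by Lott \cite{Lott} and
Mathai \cite{Mathai}. One has $C_3=-1/(3\pi)$, and $C_m\neq0$ by Hess and
Schick \cite{HS}. For the application to $3$-manifolds see \cite{LS}. The
even-dimensional case is settled there by Poincar\'e duality. It involves no
limit theorem, and we have nothing to add to it.

The proof in \cite{LS} has three parts. Small times are treated by a
pointwise comparison of heat kernels, which rests on uniform elliptic
estimates up to the boundary. Large times are treated by a Mayer--Vietoris
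sequence. This requires a quantitative calculus of spectral density
functions for exact sequences, the passage between $L^2$-complexes and two
kinds of Sobolev complexes, and the Novikov--Shubin invariants of the cusps.
Finally, Theorem \ref{thm:top} needs a formula for the variation of the
torsion with the metric, later generalized by Ma and Zhang \cite{MZ}.
Wa{\ss}ermann \cite{Wa} has adapted the same strategy to twisted
coefficients. We know of no proof along other lines.

We replace these three parts by two observations.
\begin{enumerate}
\item Tested against a function with compactly supported Fourier transform,
the spectral measures of $M_R$ and $M$ differ by \emph{exactly} a constant
times $e^{-nR}$, once $R$ is large. So the boundary terms can be cancelled
without being computed or estimated.
\item To bound the spectrum of $M_R$ below $\lambda$, one may stretch $M_R$
to $M_S$, where $S-R$ is a small multiple of $\log(1/\lambda)$. The
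distortion is a small power of $1/\lambda$, while the volume near the
boundary drops by a power of $\lambda$. After that, multiplication by a
cutoff function suffices to compare with $\HH^m$.
\end{enumerate}

The individual tools are not new. The wave equation method is that of
Cheeger, Gromov and Taylor \cite{CGT}, and it is used in \cite{LS} following
a suggestion of Bunke. The self-similarity of the cusps, the truncations
with product collars, and the last step in the proof of Theorem
\ref{thm:top} are ideas from \cite{LS}. The behaviour of the spectrum under
a change of metric goes back to Dodziuk \cite{Do} and, for coverings, to
Gromov and Shubin \cite{GS}. Our cutoff lemma is a quantitative form of the
principle of Cheeger and Gromov \cite{CG} that a boundary of small volume
has little effect on $L^2$-Betti numbers. What seems to be new is the use of
these tools in (1) and (2). No result of \cite{LS} enters the proofs.

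The sections are the following.\\[3mm]
\begin{tabular}{ll}
\ref{sec:intro}. & Introduction\\
\ref{sec:review}. & Background on $L^2$-torsion and plan of the proof\\
\ref{sec:wave}. & Consequences of unit propagation speed\\
\ref{sec:small}. & Spectral density functions of the truncations\\
\ref{sec:conv}. & Convergence of the determinants\\
 & References
\end{tabular}

\section{Background on $L^2$-torsion and plan of the proof}
\label{sec:review}

Let $N$ be either $M$ or a compact connected Riemannian $m$-manifold,
possibly with boundary, with fundamental group $\Gamma$. On the $L^2$-forms
of the universal covering $\widetilde N$, let $d$ be the closure of the
exterior derivative on compactly supported smooth forms, with no condition
at the boundary. Then $D=d+d^*$ is self-adjoint, and
$\Delta=D^2=\bigoplus_p\Delta_p$ is the Laplacian with absolute boundary
conditions.

We write $\tr_\Gamma$ for the von Neumann trace \cite[Chapter 1]{Lbook}. It
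is monotone on positive operators, and $\tr_\Gamma A^*A=\tr_\Gamma AA^*$ for
every bounded equivariant $A$. If $f$ is an even Schwartz function, then
$f(\sqrt{\Delta_p})$ has a smooth kernel. The pointwise trace of this kernel
on the diagonal descends to a function $k^p_f$ on $N$, and
\[ \tr_\Gamma f(\sqrt{\Delta_p})=\int_N k^p_f=\int f\,d\mu^p=:\mu^p(f), \]
where $\mu^p$ is the spectral measure of $\sqrt{\Delta_p}$ with respect to
$\tr_\Gamma$. Put
\[ \theta^p(t)=\int e^{-t\lambda^2}d\mu^p(\lambda),\qquad
   F(\lambda)=\sum_p\mu^p([0,\lambda]). \]
Thus $F$ is the spectral density function of $D$, and $N$ is $L^2$-acyclic
if and only if $F(0)=0$. For $t\to0$ there is an expansion
\begin{equation}\label{eq:expansion}
 \theta^p(t)=\sum_{i=0}^m c_i\,t^{(i-m)/2}+O(t^{1/2});
\end{equation}
we recall the reason in Remark \ref{rem:expansion}. Since
$F(\lambda)\le e\sum_p\theta^p(\lambda^{-2})$, it implies
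$F(\lambda)=O(\lambda^m)$ for $\lambda\to\infty$.

\begin{definition}\label{def:torsion}
If a function $\theta$ has an expansion as in \eqref{eq:expansion} and
$\theta(t)/t$ is integrable on $[1,\infty)$, put
\[ Z(\theta)=\frac{d}{dz}\Big|_{z=0}
 \left(\frac1{\Gamma(z)}\int_0^1t^{z-1}\theta(t)\,dt\right)
 +\int_1^\infty\theta(t)\,\frac{dt}t , \]
the first term being defined by meromorphic continuation. An $L^2$-acyclic
$N$ is of \emph{determinant class} if all $\theta^p(t)/t$ are integrable on
$[1,\infty)$. Its \emph{$L^2$-analytic torsion} is then
\[ \anTor(N)=\sum_p(-1)^p\,p\,Z(\theta^p). \]
\end{definition}

This is the normalization of \cite{Lott,LS}. The functional $Z$ is linear,
and because $1/\Gamma(z)=z+O(z^2)$,
\begin{equation}\label{eq:Zsimple}
 Z(\theta)=\int_0^\infty\theta(t)\,\frac{dt}t
 \qquad\text{if $\theta(t)=O(t)$ for $t\to0$.}
\end{equation}

The objects belonging to $N=M$ get the index $\infty$. Since $\HH^m$ is
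homogeneous, $k^p_{f,\infty}$ is a constant which does not depend on
$\Gamma$. This gives $\anTor(M)=C_m\vol(M)$. For odd $m$, the explicit
formula for the heat trace of $\HH^m$ \cite[Section VII]{Lott} shows that
$\theta^p_\infty$ satisfies \eqref{eq:expansion} and is $O(t^{-1/2})$ for
$t\to\infty$. Hence
\begin{equation}\label{eq:hyp}
 F_\infty(\lambda)\le C(\lambda+\lambda^m)\qquad\text{for }\lambda\ge0 .
\end{equation}
We need nothing else about the spectrum of $\HH^m$.

\begin{definition}\label{def:profile}
A \emph{profile} is a smooth function $w\colon(-\infty,0]\to\R$ with
$w(r)=r$ for $r\le-1$. For $R\ge1$, let $N_R$ be the manifold $M_R$ with the
metric that is hyperbolic on $M_0$ and equals
\[ du^2+e^{-2R-2w(u-R)}dy^2\qquad\text{on }[0,R]\times Y . \]
The objects belonging to $N_R$ get the index $R$.
\end{definition}

This metric is the hyperbolic one on $M_{R-1}$, and $u$ is $1$-Lipschitz for
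it. Sections \ref{sec:wave}--\ref{sec:conv} prove

\begin{theorem}\label{thm:general}
Fix a profile. For $R\ge5$ the manifold $N_R$ is $L^2$-acyclic and of
determinant class, and in every degree $p$
\[ \lim_{R\to\infty}Z(\theta^p_R)=Z(\theta^p_\infty). \]
In particular $\anTor(N_R)$ converges to $\anTor(M)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $w(r)=r$, so that $N_R=M_R$. The truncations with $R<5$ are
diffeomorphic to $M_5$, and hence also $L^2$-acyclic and of determinant
class (see Lemma \ref{lem:metric}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
We use two published results about compact manifolds. First, if $N$ is of
determinant class and its metric is a product near the boundary, then
\[ \anTor(N)=\topTor(N)+\frac{\ln2}2\,\chi(\partial N) \]
\cite[Theorem 3.1]{BFK}. Second, $\topTor$ is a homotopy invariant of
$L^2$-acyclic finite complexes with residually finite fundamental group
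\cite[Theorem 0.5]{Lapprox}, \cite[Chapter 13]{Lbook}.

Choose $w$ constant near $0$. Then $N_R$ has a product collar, and
$\chi(\partial N_R)=0$ because $Y$ is flat. The group $\Gamma$ is finitely
generated and linear, hence residually finite, and $N_R$ is homotopy
equivalent to $\overline M$. So
$\anTor(N_R)=\topTor(N_R)=\topTor(\overline M)$ for all $R\ge5$. Let
$R\to\infty$ and apply Theorem \ref{thm:general}.
\end{proof}

From now on the profile is fixed, and we mostly omit the degree $p$. The
letter $C$ denotes positive constants which depend at most on $M$ and $w$.

\section{Consequences of unit propagation speed}\label{sec:wave}

Let $\PW_a$ be the space of real even Schwartz functions whose Fourier
transform is supported in $[-a,a]$. We fix $\varphi\in\PW_1$ with
$\varphi\ge0$ everywhere and $\varphi\ge1$ on $[-1,1]$. For instance, take
four times the square of the characteristic function of a smooth even
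probability density supported in $[-\frac12,\frac12]$.

For $f\in\PW_a$ we have
\[ f(\sqrt\Delta)=\frac1{2\pi}\int_{-a}^a\widehat f(s)\cos(s\sqrt\Delta)\,ds . \]
Solutions of the wave equation with absolute boundary conditions are unique
and propagate with speed at most one. This gives the following standard
principle (\cite{CGT}, \cite[Chapter 2, \S6]{Taylor}).

\begin{quote}
\emph{Locality.} For $f\in\PW_a$, the pointwise trace of the kernel of
$f(\sqrt{\Delta_p})$ at $(x,x)$ depends only on the open ball of radius
$a+1$ about $x$, regarded as a pointed Riemannian manifold with boundary.
\end{quote}

\subsection{Heat traces}

The first lemma is a statement about measures on the half line.

\begin{lemma}\label{lem:gauss}
Let $\nu$ be the difference of two positive measures on $[0,\infty)$, each
of which gives $[0,\lambda]$ mass at most $B(1+\lambda)^m$ for all
$\lambda$. Let $a\ge1$, and suppose that $\nu(f)=0$ for all $f\in\PW_a$.
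Then
\[ \left|\int e^{-t\lambda^2}d\nu(\lambda)\right|\le CB\,\frac t{a^2}
 \qquad\text{for all }t>0 . \]
\end{lemma}

\begin{proof}
We have $e^{-t\lambda^2}=\int_\R g_t(s)e^{is\lambda}ds$ with
$g_t(s)=(4\pi t)^{-1/2}e^{-s^2/4t}$. Fix a smooth even function $\psi$ which
is $0$ on $[-\frac12,\frac12]$ and $1$ outside $[-1,1]$, and put
\[ h(\lambda)=\int_\R\psi(s/a)\,g_t(s)\,e^{is\lambda}\,ds . \]
Then $e^{-t\lambda^2}-h(\lambda)$ lies in $\PW_a$, so we have to estimate
$\nu(h)$.

Let $0\le j\le m+1$. Since $g_t(s)=t^{-1/2}g_1(s/\sqrt t)$ and
$\abs{g_1^{(j)}(s)}\le C\abs s^{-j-3}$, we have
$\abs{g_t^{(j)}(s)}\le Ct\abs s^{-j-3}$. The $j$-th derivative of
$\psi(s/a)$ is at most $C\abs s^{-j}$. So the $j$-th derivative of
$\psi(s/a)g_t(s)$ is at most $Ct\abs s^{-j-3}$, and it vanishes for
$\abs s\le a/2$. Its $L^1$-norm is therefore at most $Ct/a^2$. The cases
$j=0$ and $j=m+1$ give
\[ \abs{h(\lambda)}\le C\,t\,a^{-2}(1+\lambda)^{-m-1}
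 \qquad\text{for }\lambda\ge0 . \]
Finally, $(1+\lambda)^{-m-1}$ has integral at most $(m+1)B$ for each of the
two measures.
\end{proof}

\begin{remark}\label{rem:expansion}
This also explains \eqref{eq:expansion} for compact $N$. Rescale the metric
so that $\widetilde N\to N$ is an isometry on balls of radius $2$. By
locality, $\mu^p$ agrees on $\PW_1$ with the eigenvalue counting measure of
$\sqrt{\Delta_p}$ on $N$ itself. Testing with $\varphi(\cdot/\lambda)$ for
$\lambda\ge1$ transfers Weyl's upper bound from the latter measure to
$\mu^p$. By Lemma \ref{lem:gauss} the two heat traces differ by $O(t)$. So
\eqref{eq:expansion} follows from the classical expansion on a compact
manifold \cite{Greiner}.
\end{remark}

\subsection{The scaling identity}

\begin{lemma}\label{lem:scaling}
Let $a\ge1$ and $f\in\PW_a$. There are numbers $b(f)$ and $c(f)$ such that
for all $R\ge2a+3$
\begin{align}
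 \int_{N_R\cap\{u\ge R-a-2\}}k_{f,R}&=c(f)\,e^{-nR},\label{eq:collar}\\
 \mu_R(f)-\mu_\infty(f)&=b(f)\,e^{-nR}.\label{eq:scaling}
\end{align}
\end{lemma}

\begin{proof}
Let $x\in\widetilde N_R$ with $u(x)\ge R-a-2$. The open ball of radius $a+1$
about $x$ lies in $\{u>R-2a-3\}$, hence in one component $[0,R]\times\R^n$
of the preimage of the cusps. In the coordinates $r=u-R$ and $y'=e^{-R}y$,
the metric there is
\[ dr^2+e^{-2w(r)}dy'^2 . \]
It does not depend on $R$ and is invariant under translations in $y'$. By
locality, $k_{f,R}(x)=\kappa(u(x)-R)$ for a continuous function $\kappa$ on
$[-a-2,0]$ which does not depend on $R$. So the integral in
\eqref{eq:collar} is
\[ e^{-nR}\vol(Y)\int_{-a-2}^0\kappa(r)\,e^{-nw(r)}dr . \]

If instead $u(x)\le R-a-2$, the ball lies in $\{u<R-1\}$ and is a ball of
$\HH^m$. Hence $k_{f,R}(x)=k_{f,\infty}$. It follows that
\[ \mu_R(f)-\mu_\infty(f)
 =c(f)\,e^{-nR}-k_{f,\infty}\cdot\vol(M\setminus M_{R-a-2}), \]
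and the last volume is $\vol(Y)\,e^{-n(R-a-2)}/n$.
\end{proof}

Eliminating $b(f)$ between two truncations gives, for $2a+3\le S\le R$,
\begin{equation}\label{eq:convex}
 \mu_R(f)=\bigl(1-e^{-n(R-S)}\bigr)\mu_\infty(f)+e^{-n(R-S)}\mu_S(f)
 \qquad\text{for }f\in\PW_a .
\end{equation}

\begin{corollary}\label{cor:weyl}
We have $F_R(\lambda)\le C(1+\lambda)^m$ for all $R\ge5$ and $\lambda\ge0$.
\end{corollary}

\begin{proof}
We may assume $\lambda\ge1$. Then $f=\varphi(\cdot/\lambda)$ lies in
$\PW_1$, and \eqref{eq:convex} with $a=1$ and $S=5$ gives
\[ \mu_R([0,\lambda])\le\mu_R(f)\le\mu_\infty(f)+\mu_5(f). \]
The right side is at most $C\lambda^m$, because $\varphi$ decays rapidly and
the two fixed measures $\mu_\infty$ and $\mu_5$ have growth $O(\lambda^m)$.
\end{proof}

\section{Spectral density functions of the truncations}\label{sec:small}

In this section we bound $F_R(\lambda)$ near $\lambda=0$, uniformly in $R$.
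We work with forms of all degrees at once.

\subsection{Cutting off the boundary}

\begin{lemma}\label{lem:cutoff}
For $R\ge5$ and $0<\lambda\le1$,
\[ F_R(\lambda)\le2F_\infty(2\lambda)+Ce^{-nR}\lambda^{-2}. \]
\end{lemma}

\begin{proof}
Let $P$ be the spectral projection of $\abs D$ for $[0,\lambda]$ on
$\widetilde N_R$, and let $Q$ be that for $[0,2\lambda]$ on $\HH^m$. Let $K$
be multiplication by the indicator function of $\{u\ge R-3\}$ on
$\widetilde N_R$. Choose a smooth function $\chi$ of $u$ with $0\le\chi\le1$
and $\abs{d\chi}\le1$, which is $1$ for $u\le R-3$ and $0$ for
$u\ge R-\frac32$. Its support lies where the metric is hyperbolic. So
multiplication by $\chi$, followed by extension by zero, is an equivariant
operator $J$ of norm at most $1$ from $L^2$-forms on $\widetilde N_R$ to
$L^2$-forms on $\HH^m$.

Let $\omega\in\im P$. It is smooth, and
$\abs{D(\chi\omega)-\chi D\omega}=\abs{d\chi}\abs\omega$ pointwise. As
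$\HH^m$ is complete, $J\omega$ lies in the domain of $D$, and
\[ \norm{DJ\omega}^2\le2\lambda^2\norm\omega^2+2\norm{K\omega}^2 . \]
The spectral theorem on $\HH^m$ now gives
\begin{align*}
 \norm\omega^2&\le\norm{J\omega}^2+\norm{K\omega}^2
 \le\norm{QJ\omega}^2+\frac{\norm{DJ\omega}^2}{4\lambda^2}
   +\norm{K\omega}^2\\
 &\le\norm{QJ\omega}^2+\frac12\norm\omega^2
   +\frac3{2\lambda^2}\norm{K\omega}^2 .
\end{align*}
In terms of operators,
\[ P\le2\,(QJP)^*(QJP)+3\lambda^{-2}(KP)^*(KP). \]
Take traces, and use $JPJ^*\le1$ and $P\le\varphi(D)$:
\begin{align*}
 F_R(\lambda)&\le2\tr_\Gamma(QJPJ^*Q)+3\lambda^{-2}\tr_\Gamma(KPK)\\
 &\le2\tr_\Gamma Q+3\lambda^{-2}\tr_\Gamma\bigl(K\varphi(D)K\bigr).
\end{align*}
Here $\tr_\Gamma Q=F_\infty(2\lambda)$. The last trace is a constant times
$e^{-nR}$, by \eqref{eq:collar} with $a=1$ summed over the degrees.
\end{proof}

\subsection{Stretching the cusps}

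The next lemma is well known \cite{Do,GS}. We include the argument because
the size of the constant matters.

\begin{lemma}\label{lem:metric}
Let $g$ and $g'$ be metrics on a compact $m$-manifold with
$L^{-2}g\le g'\le L^2g$. Then $F_g(\lambda)\le F_{g'}(L^m\lambda)$ for all
$\lambda\ge0$.
\end{lemma}

\begin{proof}
Diagonalizing $g'$ with respect to $g$ at each point shows that the two
$L^2$-norms on forms differ by a factor of at most $L^{m/2}$. In particular
the space of $L^2$-forms on the universal covering and the closed operator
$d$ are the same for both metrics.

In the Hodge decomposition, $\Delta$ is zero on the harmonic forms, $d^*d$
on $(\ker d)^\perp$, and $dd^*$ on $\overline{\im d}$. The polar
decomposition of $d$ identifies the last two operators. Hence
\[ F(\lambda)=\dim_\Gamma\bigl(\ker d/\overline{\im d}\bigr)
 +2\sup_V\dim_\Gamma V \]
by the min-max principle \cite[Lemma 2.3]{Lbook}. Here $V$ runs through the
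closed invariant subspaces of $L^2/\ker d$ on which $d$ is defined and has
norm at most $\lambda$, for the quotient norm on $V$. The
$\Gamma$-dimensions do not depend on the metric. Passing from $g$ to $g'$
multiplies the norm of $d|_V$ by at most $L^{m/2}\cdot L^{m/2}$.
\end{proof}

\begin{lemma}\label{lem:stretch}
There is a constant $C_0$ such that for $R\ge1$, $\tau\ge0$ and
$\lambda\ge0$
\[ F_R(\lambda)\le F_{R+\tau}\bigl(C_0e^{2m\tau}\lambda\bigr). \]
\end{lemma}

\begin{proof}
Choose a smooth function $\eta$ on $(-\infty,0]$ which vanishes on
$(-\infty,-1]$ and satisfies $\eta(0)=1$ and $0\le\eta'\le2$. The map
\[ (u,y)\longmapsto\bigl(u+\tau\,\eta(u-R),\,y\bigr), \]
extended by the identity on $M_0$, is a diffeomorphism
$N_R\to N_{R+\tau}$. It preserves the orthogonal splitting of the tangent
spaces in the cusps. It multiplies the length of $\partial_u$ by a factor in
$[1,1+2\tau]$. With $c=\sup_r\abs{w(r)-r}$, it multiplies lengths tangent to
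$Y$ by a factor in $[e^{-\tau-2c},e^{2c}]$. Apply Lemma \ref{lem:metric}
with $L=e^{2c+2\tau}$.
\end{proof}

\subsection{The uniform estimate}

\begin{proposition}\label{prop:uniform}
Put $\alpha=1/(8m)$. For all $R\ge5$ and $\lambda\ge0$,
\[ F_R(\lambda)\le C(\lambda^\alpha+\lambda^m). \]
\end{proposition}

\begin{proof}
By Corollary \ref{cor:weyl} and the monotonicity of $F_R$, it is enough to
treat $0<\lambda\le\lambda_0$ for some $\lambda_0\in(0,1]$ which does not
depend on $R$. Put $\sigma=\lambda^\alpha$ and define $\tau\ge0$ by
$e^{-\tau}=\sigma^2$. Then
\[ C_0e^{2m\tau}\lambda=C_0\sigma^{4m}\le\sigma \]
if $\lambda_0$ is small enough. Lemma \ref{lem:stretch}, Lemma
\ref{lem:cutoff} and \eqref{eq:hyp} give
\[ F_R(\lambda)\le F_{R+\tau}(\sigma)
 \le2F_\infty(2\sigma)+Ce^{-n\tau}\sigma^{-2}
 \le C\sigma+C\sigma^{2n-2}. \]
Since $n\ge2$, this is at most $C\sigma=C\lambda^\alpha$.
\end{proof}

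\section{Convergence of the determinants}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Proposition \ref{prop:uniform} we have $F_R(0)=0$, so $N_R$ is
$L^2$-acyclic. The same proposition and \eqref{eq:hyp} show that, for
$5\le R\le\infty$ and $t\ge1$,
\begin{equation}\label{eq:decay}
 \theta_R(t)=\int_0^\infty2t\lambda\,e^{-t\lambda^2}\mu_R([0,\lambda])\,
 d\lambda\le Ct^{-\alpha/2}.
\end{equation}
In particular $N_R$ is of determinant class.

Fix $a\ge1$ and put $S=2a+3$. For $R\ge S$ consider
\[ \nu=\mu_R-\mu_\infty-e^{-n(R-S)}(\mu_S-\mu_\infty),\qquad
 \rho(t)=\int e^{-t\lambda^2}d\nu(\lambda). \]
By \eqref{eq:convex}, $\nu$ vanishes on $\PW_a$. By Corollary \ref{cor:weyl}
and \eqref{eq:hyp}, it satisfies the growth condition of Lemma
\ref{lem:gauss} with $B$ independent of $a$ and $R$. That lemma and
\eqref{eq:decay} give
\[ \abs{\rho(t)}\le Ct/a^2\quad\text{for }t>0,\qquad
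   \abs{\rho(t)}\le Ct^{-\alpha/2}\quad\text{for }t\ge1 . \]
Use the first bound for $t\le a$ and the second for $t\ge a$. By
\eqref{eq:Zsimple},
\[ \abs{Z(\rho)}\le\int_0^\infty\abs{\rho(t)}\,\frac{dt}t
 \le C\bigl(a^{-1}+a^{-\alpha/2}\bigr), \]
with $C$ independent of $a$ and $R$. On the other hand, $Z$ is linear, so
\[ Z(\theta_R)-Z(\theta_\infty)
 =e^{-n(R-S)}\bigl(Z(\theta_S)-Z(\theta_\infty)\bigr)+Z(\rho). \]
For fixed $a$, the first term on the right tends to zero as $R\to\infty$.
Therefore
\[ \limsup_{R\to\infty}\,\abs{Z(\theta_R)-Z(\theta_\infty)}
 \le C\bigl(a^{-1}+a^{-\alpha/2}\bigr). \]
Since $a$ can be taken arbitrarily large, the limit is zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} R.~Benedetti and C.~Petronio, \emph{Lectures on hyperbolic
geometry}, Springer, 1992.

\bibitem{BFK} D.~Burghelea, L.~Friedlander and T.~Kappeler, \emph{Torsions
for manifolds with boundary and glueing formulas}, Math. Nachr. 208 (1999),
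31--91.

\bibitem{CG} J.~Cheeger and M.~Gromov, \emph{Bounds on the von Neumann
dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open
manifolds}, J. Differential Geom. 21 (1985), 1--34.

\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, \emph{Finite propagation
speed, kernel estimates for functions of the Laplace operator, and the
geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982),
15--53.

\bibitem{Do} J.~Dodziuk, \emph{Eigenvalues of the Laplacian on forms}, Proc.
Amer. Math. Soc. 85 (1982), 437--443.

\bibitem{Greiner} P.~Greiner, \emph{An asymptotic expansion for the heat
equation}, Arch. Rational Mech. Anal. 41 (1971), 163--218.

\bibitem{GS} M.~Gromov and M.~Shubin, \emph{Von Neumann spectra near zero},
Geom. Funct. Anal. 1 (1991), 375--404.

\bibitem{HS} E.~Hess and T.~Schick, \emph{$L^2$-torsion of hyperbolic
manifolds}, Manuscripta Math. 97 (1998), 329--334.

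\bibitem{Lott} J.~Lott, \emph{Heat kernels on covering spaces and
topological invariants}, J. Differential Geom. 35 (1992), 471--510.

\bibitem{Lapprox} W.~L\"uck, \emph{Approximating $L^2$-invariants by their
finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994), 455--481.

\bibitem{Lbook} W.~L\"uck, \emph{$L^2$-invariants: theory and applications
to geometry and $K$-theory}, Ergebnisse der Mathematik 44, Springer, 2002.

\bibitem{LS} W.~L\"uck and T.~Schick, \emph{$L^2$-torsion of hyperbolic
manifolds of finite volume}, Geom. Funct. Anal. 9 (1999), 518--567;
arXiv:dg-ga/9707009.

\bibitem{MZ} X.~Ma and W.~Zhang, \emph{An anomaly formula for $L^2$-analytic
torsions on manifolds with boundary}, in: Analysis, geometry and topology of
elliptic operators, World Scientific, 2006, 247--274.

\bibitem{Mathai} V.~Mathai, \emph{$L^2$-analytic torsion}, J. Funct. Anal.
107 (1992), 369--386.

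\bibitem{Taylor} M.~Taylor, \emph{Partial differential equations I: Basic
theory}, Springer, 1996.

\bibitem{Wa} B.~Wa{\ss}ermann, \emph{The $L^2$-torsion for representations
of hyperbolic lattices}, arXiv:2012.00380.

\end{thebibliography}

\end{document}
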